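\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dif}{\mathrm d}

\title{Self-similar Collapse of Polytropic Gaseous Stars:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Had\v zi\'c, Jang and Schrecker proved that for every $\ga\in(1,\frac43)$ the gravitational Euler-Poisson system has a real-analytic, monotone, self-similar collapsing solution with a single sonic point. We give a short and self-contained proof of their theorem, with no computer assistance and no Taylor recursion. The logarithmic derivative of the relative velocity is treated as an independent unknown. It obeys a Riccati equation whose constant term factorises. This equation and one comparison inequality control the flow from the origin to infinity.
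\end{abstract}

\tableofcontents

\section{Introduction and the main result}

A spherical, self-gravitating gas with density $\rho$, radial velocity $u$ and pressure $\kappa\rho^\ga$, $\kappa>0$, evolves by the Euler-Poisson equations
\begin{equation}\label{E:EP}
\partial_t\rho+\frac1{r^2}\partial_r(r^2\rho u)=0,\qquad
\partial_tu+u\partial_ru+\frac{\partial_r(\kappa\rho^\ga)}{\rho}+\frac{4\pi}{r^2}\int_0^r\sigma^2\rho\,\dif\sigma=0.
\end{equation}
We are concerned with the mass-supercritical range $1<\ga<\frac43$, and with solutions whose central density blows up at $t=0$ at the rate set by the scaling of \eqref{E:EP}. Throughout we write
\begin{equation}\label{E:ABK}
a=\ga-1,\qquad b=2-\ga=1-a,\qquad k=4-3\ga=1-3a=3b-2,
\end{equation}
so that $0<a<\frac13$ and $0<\frac k3<b<1$. The solutions in question have the form
\[
\rho(t,r)=(-t)^{-2}\rho(y),\qquad u(t,r)=\sqrt\kappa\,(-t)^{-a}u(y),\qquad y=\frac{r}{\sqrt\kappa\,(-t)^{b}}.
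\]
In terms of the relative velocity $\om=b+u(y)/y$, the profiles satisfy (see \cite[Section 1]{GHJS})
\begin{equation}\label{E:SS}
\rho'=\frac{y\rho h}{G},\qquad \om'=\frac{k-3\om}{y}-\frac{y\om h}{G},
\end{equation}
where
\[
G=\ga\rho^{a}-y^2\om^2,\qquad h=2\om^2+a\om+ab-\frac{4\pi\rho\om}{k}.
\]
Where a denominator vanishes, \eqref{E:SS} is read with denominators cleared. The boundary conditions are
\begin{gather}
\rho(0)>0,\qquad \om(0)=\frac k3,\label{E:IC}\\
\lim_{y\to\infty}y^{2/b}\rho(y)\in(0,\infty),\qquad \lim_{y\to\infty}\om(y)=b.\label{E:BC}
\end{gather}
They force $G$ to change sign, so the solution has to cross a singularity of \eqref{E:SS}. The terminology below is that of \cite{GHJS}.

\begin{definition}[Sonic point, Yahil-type solution]
A zero $y_*>0$ of $G$ along a solution of \eqref{E:SS} is a \emph{sonic point}. A $C^1$ solution on $[0,\infty)$ is of \emph{Yahil type} if it has exactly one sonic point, $\rho>0$ everywhere, and $u<0$ on $(0,\infty)$.
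\end{definition}

For the isothermal gas, $\ga=1$, collapsing profiles were found numerically by Larson~\cite{Larson} and Penston~\cite{Penston}, and a further discrete family by Hunter~\cite{Hunter}. Yahil~\cite{Yahil} computed the analogue of the Larson-Penston profile for $\frac65<\ga<\frac43$. Guo, Had\v zi\'c and Jang~\cite{GHJ} gave the first rigorous construction in the isothermal case. Together with Schrecker they then proved the following result, which is the main theorem of \cite{GHJS}.

\begin{theorem}\label{T:MAIN}
Let $\ga\in(1,\frac43)$. The problem \eqref{E:SS}--\eqref{E:BC} has a Yahil-type solution $(\rho,\om)$ that is real-analytic on $[0,\infty)$. It has a single sonic point, its density is positive on $[0,\infty)$, and for every $y>0$
\begin{equation}\label{E:MAIN}
-\frac23y<u(y)<0,\qquad \rho'(y)<0,\qquad \om'(y)>0.
\end{equation}
\end{theorem}

The proof in \cite{GHJS} builds a Taylor series at the sonic point and establishes its convergence by combinatorial estimates. It uses interval arithmetic in three places: to bound the first Taylor coefficients, to solve the recursion for the higher ones, and to continue the solution to the right. The purpose of this paper is to prove Theorem~\ref{T:MAIN} by hand, in a few pages. We use no result of \cite{GHJS}. The only outside tools are the contraction principle and the basic theory of regular ODE.

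Among later works, Sandine~\cite{S1,S2} constructed Hunter-type profiles for $1\le\ga<\frac65$ by a perturbative matching argument that needs no computer. These are different solutions from those of Theorem~\ref{T:MAIN}. The paper \cite{S2} also contains a general local existence and analyticity theory at sonic points. Nonlinear radial stability of the Larson-Penston solution was proved in \cite{GHJS2}, where monotonicity of the profile plays a central role.

\subsection{Methodology}

We regard $V=y\om'/\om$ as a third unknown. This turns \eqref{E:SS} into an autonomous system in which only the equation for $V$ is singular, and that equation is of Riccati type. The proof has four steps.

\textbf{Step 1:} At a sonic point with $\om=\om_0\in[\frac k3,b)$, the value of $V$ solves a quadratic equation. The signs of its coefficients show that it has exactly one positive root. At the larger root of an upward parabola the slope is positive, and this is all that a Briot-Bouquet lemma needs to produce an analytic solution. We then compare two monotone quantities that agree at the sonic point. The resulting inequality \eqref{E:KEY} is the source of all our a priori bounds.

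\textbf{Step 2:} To the right of the sonic point, the constant term of the Riccati equation has a fixed sign. Hence $V$ stays positive and the solution is global.

\textbf{Step 3:} To the left, the solution can leave the region $\{\om>\frac k3,\ V>0\}$ through either of its two faces. Both exits are transversal, so they define disjoint open sets of parameters. The first set contains $\frac k3$ and, by \eqref{E:KEY}, stays away from $b$. Its supremum gives a solution that never leaves the region.

\textbf{Step 4:} For that solution, \eqref{E:KEY} gives \eqref{E:IC} at once. The lemma from Step 1 then gives analyticity at the origin.

Several ideas are borrowed. Shooting from the sonic point towards the level $\om=\frac k3$ is the strategy of \cite{GHJ,GHJS}. The insight that monotonicity of $\om$ is the property to propagate is due to \cite{GHJS}, and our local solutions lie on the Larson-Penston-Hunter branch identified there. Up to an additive constant, our function $X$ is the auxiliary function $f$ of \cite[Section 4]{GHJS}. The last factor in \eqref{E:S} also appears there, in the analysis of points with $\om'=\om''=0$. Labelling sonic points by $\om_0$, and treating them with a general lemma, follows \cite{S2}. Lemma~\ref{L:BB} is a version of the classical theorem of Briot and Bouquet~\cite{BB}, which is applied at the centre of the star in \cite{Sh}. Step 3 is an instance of Wa\.zewski's principle~\cite{W}. What we add is the use of the Riccati system \eqref{E:SYS} for the whole construction, the comparison inequality \eqref{E:KEY}, and the explicit bound on the shooting parameter in Lemma~\ref{L:UPPER}.

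Step 1 occupies Section~\ref{S:SONIC}, Step 2 Section~\ref{S:RIGHT}, and Steps 3 and 4 Section~\ref{S:LEFT}. The theorem is assembled in Section~\ref{S:PROOF}. Appendix~\ref{A:BB} states and proves the Briot-Bouquet lemma.

\section{The sonic point}\label{S:SONIC}

\subsection{The Riccati formulation}

For $\om>0$ define
\[
\mu(\om)=3-\frac k\om,\qquad \vp(\om)=2+\frac a\om+\frac{ab}{\om^2},\qquad p(\om)=(b-\om)(\om+a).
\]
From \eqref{E:ABK} we have
\begin{equation}\label{E:ID}
\om\mu'(\om)=3-\mu,\qquad 2-b\mu=\frac{k(b-\om)}{\om},\qquad \vp-\mu=\frac{p}{\om^2}.
\end{equation}
On $[\frac k3,b]$ the function $\mu$ increases from $0$ to $\frac2b$, while $\vp$ decreases to $\vp(b)=\frac2b$.

A dot denotes the derivative in a variable $s$, which will be $\log(y/y_*)$. The unknowns are $\om$, $c$ and $V$, where $c$ stands for $\ga\rho^a/y^2$. We abbreviate
\[
D=c-\om^2,\qquad R=\mu+V,
\]
and study the system
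\begin{equation}\label{E:SYS}
\dot\om=\om V,\qquad \dot c=-(2+aR)c,\qquad D\dot V=Q(\om,c,V),
\end{equation}
in which $Q=(ac+2\om^2)V^2+BV+S$ and
\begin{align}
B&=(2a\mu-1)c+5\om^2-(2-5a)\om,\label{E:B}\\
S&=\mu\,(b-\om)\Big(\frac{kc}{\om}-\om-a\Big).\label{E:S}
\end{align}
The first two equations give
\begin{equation}\label{E:LAMBDA}
\dot D=-\Lambda,\qquad \Lambda:=(2+aR)c+2\om^2V.
\end{equation}
System \eqref{E:SYS} is obtained by differentiating \eqref{E:SS} once. We only need the converse, which is the one substantial computation in the paper.

\begin{lemma}[Recovery of the profile]\label{L:RECOVER}
Let $(\om,c,V)$ be a real-analytic solution of \eqref{E:SYS} on an interval containing $0$, with $\om,c>0$ and $D(0)=0$. Set
\begin{equation}\label{E:G}
g=DV+\mu c+p=DR+\om^2\vp.
\end{equation}
Then $g>0$ and $\dot g=-\mu g$. The functions $\rho=kg/(4\pi\om)$ and $y=(\ga\rho^a/c)^{1/2}$ satisfy $y=y_*e^s$ for some $y_*>0$. As a function of $y$, the pair $(\rho,\om)$ is a real-analytic solution of \eqref{E:SS}, and
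\begin{equation}\label{E:DICT}
G=y^2D,\qquad \frac{y\rho'}{\rho}=-R,\qquad \frac{y\om'}{\om}=V.
\end{equation}
\end{lemma}

\begin{proof}
The two expressions in \eqref{E:G} agree by \eqref{E:ID}. Differentiating the first one, with $\dot\mu=(3-\mu)V$ and $p'(\om)=1-2a-2\om$, we find
\begin{align*}
\dot g&=D\dot V-\big[(2+a\mu+aV)c+2\om^2V\big]V+(3-\mu)cV\\
&\qquad-\mu c\,(2+a\mu+aV)+(1-2a-2\om)\om V,\\
\mu g&=\mu cV-(3\om^2-k\om)V+\mu^2c+\mu p.
\end{align*}
The sum is
\[
\dot g+\mu g=D\dot V-(ac+2\om^2)V^2-BV-\mu\big[(2-b\mu)c-p\big].
\]
By \eqref{E:ID} we have $\mu[(2-b\mu)c-p]=S$, so $\dot g+\mu g=D\dot V-Q=0$. Since $g=\om^2\vp>0$ at $s=0$, it follows that $g>0$ everywhere.

Next, $\dot\rho/\rho=-\mu-V=-R$, and so $2\dot y/y=-aR+(2+aR)=2$. This gives $y=y_*e^s$ and \eqref{E:DICT}. Finally $h=\om^2\vp-g=-DR$. Hence $G\rho'=y\rho h$ and $y\om'=\om(R-\mu)=k-3\om-\om y\rho'/\rho$, which is \eqref{E:SS}.
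\end{proof}

\subsection{The local solution}

\begin{proposition}\label{P:LOCAL}
To each $\om_0\in[\frac k3,b)$ one can assign a real-analytic solution of \eqref{E:SYS} near $s=0$ with
\[
\om(0)=\om_0,\qquad D(0)=0,\qquad V(0)>0,\qquad \dot D(0)<0,
\]
in such a way that the following holds. Let $I(\om_0)\ni0$ be the largest open interval to which the solution continues with $\om,c>0$ and with $D\neq0$ for $s\ne0$. If $K\subset I(\om_0)$ is a compact interval and $\om_0^n\to\om_0$, then $K\subset I(\om_0^n)$ for large $n$, and the corresponding solutions converge uniformly on $K$.
\end{proposition}

\begin{proof}
At $\om=\om_0$, $c=\om_0^2$ we have
\[
S=-a\,\mu(\om_0)(b-\om_0)(1+3\om_0).
\]
This is negative if $\om_0>\frac k3$. If $\om_0=\frac k3$, then $S=0$ and $B=(a-\frac23)\om_0<0$. In both cases the quadratic $Q(\om_0,\om_0^2,\cdot)$ has exactly one positive root $V_0=V_0(\om_0)$, and $\partial_VQ>0$ at that root. Also $\Lambda>0$ there.

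In view of \eqref{E:LAMBDA} we take $x=D$ as the independent variable. We substitute $c=x+\om^2$ in $Q$ and $\Lambda$ and consider
\begin{equation}\label{E:FUCHS}
\frac{\dif\om}{\dif x}=-\frac{\om V}{\Lambda},\qquad x\frac{\dif V}{\dif x}=-\frac Q\Lambda.
\end{equation}
At $(x,\om,V)=(0,\om_0,V_0)$ the function $-Q/\Lambda$ vanishes and has negative $V$-derivative. Lemma~\ref{L:BB} therefore provides an analytic solution of \eqref{E:FUCHS} through this point. The change of variable $s=-\int_0^x\Lambda^{-1}\,\dif x'$ turns it into the required solution of \eqref{E:SYS}. Away from $s=0$ the system is regular and analytic, so the continuation to $I(\om_0)$ is unique and analytic.

Lemma~\ref{L:BB}(i) also gives solutions of \eqref{E:FUCHS} with $\om(0)=\alpha$, for all $\alpha\in[\frac k3,b)$ near $\om_0$. They are defined on a common interval and depend continuously on $\alpha$. For these solutions $V(0)$ is positive by continuity, and it is a root of $Q(\alpha,\alpha^2,\cdot)$ by \eqref{E:FUCHS} at $x=0$. Thus $V(0)=V_0(\alpha)$. By Lemma~\ref{L:BB}(ii) and analyticity, they are the solutions assigned to $\alpha$. The maps $x\mapsto s$ depend continuously on $\alpha$ in $C^1$, so the convergence statement holds on some interval $|s|\le\varepsilon$. On the rest of $K$ it is the usual continuous dependence for a regular ODE.
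\end{proof}

From now on $(\om,c,V)$ denotes this solution on $I(\om_0)$, and $g,\rho,y$ are as in Lemma~\ref{L:RECOVER}. Note that $D$ has the sign of $-s$ on $I(\om_0)$.

\subsection{The comparison inequality}

Let $X=g/c>0$. From $\dot g=-\mu g$ and \eqref{E:SYS},
\begin{equation}\label{E:X}
\frac{\dot X}{X}=2-b\mu+aV,\qquad X(0)=\vp(\om_0).
\end{equation}

\begin{lemma}\label{L:KEY}
Let $J\subset I(\om_0)$ be an interval containing $0$ on which $V\ge0$ and $\frac k3\le\om\le b$. Then $X$ is nondecreasing on $J$, and
\begin{equation}\label{E:KEY}
\mu+V=R<\min\{X,\vp(\om)\}\qquad\text{on }J\setminus\{0\}.
\end{equation}
Moreover, $\om<b$ on $J$, and every finite endpoint of $J$ belongs to $I(\om_0)$.
\end{lemma}

\begin{proof}
By \eqref{E:ID} and \eqref{E:X}, $X$ is nondecreasing on $J$ and $\dot X(0)>0$. The function $\vp(\om(s))$ is nonincreasing on $J$ and equals $X$ at $s=0$. Hence $X-\vp$ has the sign of $s$, which is opposite to that of $D$. Now \eqref{E:G} reads $DR=cX-\om^2\vp$, and therefore
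\[
D(R-X)=\om^2(X-\vp),\qquad D(R-\vp)=c\,(X-\vp).
\]
This proves \eqref{E:KEY}.

By \eqref{E:ID}, the bound $R<\vp$ says that $V<p(\om)/\om^2$. Since $V\ge0$ and $p(b)=0$, we obtain $\om<b$. We also see that $V$ is bounded on $J$, so $\log c$ is bounded on bounded subsets of $J$. By \eqref{E:LAMBDA}, $D$ is strictly decreasing on $J$. Thus, as $s$ approaches a finite nonzero endpoint of $J$, the solution stays in a compact subset of $\{\om>0,\,c>0,\,D\ne0\}$. It therefore continues past that endpoint.
\end{proof}

\section{Solution to the right of the sonic point}\label{S:RIGHT}

Every local solution extends to infinity and has the correct behaviour there.

\begin{proposition}\label{P:RIGHT}
For each $\om_0\in[\frac k3,b)$ we have $[0,\infty)\subset I(\om_0)$, and $V>0$, $\frac k3<\om<b$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $[0,\sigma)\subset I(\om_0)$ be the largest interval on which $V>0$ and $\om<b$. On it $\om$ is strictly increasing. Suppose that $\sigma<\infty$. Lemma~\ref{L:KEY} on $[0,\sigma)$ gives $\sigma\in I(\om_0)$, and the same lemma on $[0,\sigma]$ gives $\om(\sigma)<b$. Hence $V(\sigma)=0$ and $\dot V(\sigma)\le0$. Since $D(\sigma)<0$, it follows that $S=D\dot V\ge0$ at $\sigma$.

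On the other hand, at $\sigma$ we have $\mu(b-\om)>0$ and $kc/\om<k\om<\om$. So $S<0$ by \eqref{E:S}, a contradiction.
\end{proof}

\begin{lemma}[Asymptotics]\label{L:INFTY}
For each $\om_0\in[\frac k3,b)$ the solution satisfies \eqref{E:BC}.
\end{lemma}

\begin{proof}
For $s\ge1$ we have $\dot g=-\mu g\le-\mu(\om(1))g$, so $g$ decays exponentially. By \eqref{E:G}, for $s\geq0$,
\[
0<a(b-\om)\le p=g-\mu c-DV\le g+\om^2V=g+\om\dot\om.
\]
The right-hand side is integrable on $[0,\infty)$, and hence so is $b-\om$. As $\om$ is monotone, $\om\to b$. Furthermore
\[
\frac{\dif}{\dif s}\log\big(y^{2/b}g\big)=\frac2b-\mu=\frac{k(b-\om)}{b\,\om}
\]
is integrable. Thus $y^{2/b}g$ has a finite positive limit, and so does $y^{2/b}\rho=ky^{2/b}g/(4\pi\om)$.
\end{proof}

\section{Solution to the left of the sonic point}\label{S:LEFT}

We now follow the solution for decreasing $s$ and sort the parameters by the way it first leaves the region $\{\om>\frac k3,\ V>0\}$.

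\begin{definition}[The sets $\cA$ and $\cB$]
Let $\om_0\in[\frac k3,b)$.
\begin{itemize}
\item $\om_0\in\cA$ if there is $\sigma\le0$ in $I(\om_0)$ with $\om(\sigma)=\frac k3$ and $V>0$ on $[\sigma,0]$.
\item $\om_0\in\cB$ if there is $\sigma<0$ in $I(\om_0)$ with $\om(\sigma)>\frac k3$, $V(\sigma)=0$ and $V>0$ on $(\sigma,0]$.
\end{itemize}
\end{definition}

Since $\om$ increases while $V>0$, the two sets are disjoint. Taking $\sigma=0$ shows that $\frac k3\in\cA$.

\subsection{Properties of the sets $\cA$ and $\cB$}

\begin{lemma}\label{L:OPEN}
The sets $\cA$ and $\cB$ are relatively open in $[\frac k3,b)$.
\end{lemma}

\begin{proof}
If $\om_0\in\cA$, then for $\sigma'$ slightly below $\sigma$ we have $V>0$ on $[\sigma',0]$ and $\om(\sigma')<\frac k3$. By Proposition~\ref{P:LOCAL} these inequalities persist for nearby parameters, and they imply membership in $\cA$.

Let $\om_0\in\cB$. Then $\dot V(\sigma)\ge0$. Suppose that $\dot V(\sigma)=0$, and differentiate $D\dot V=Q$. Since $V=\dot V=\dot\om=0$ at $\sigma$, we find there
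\[
D\ddot V=\partial_cS\cdot\dot c=-\frac{k\mu(b-\om)}{\om}\,(2+a\mu)c<0.
\]
As $D(\sigma)>0$, this makes $V$ negative just to the right of $\sigma$, which is false. Hence $\dot V(\sigma)>0$. For $\sigma'$ slightly below $\sigma$ we then have $\om>\frac k3$ on $[\sigma',0]$ and $V(\sigma')<0$. These inequalities also persist for nearby parameters, and they imply membership in $\cB$.
\end{proof}

\begin{lemma}\label{L:UPPER}
We have $\sup\cA<b$.
\end{lemma}

\begin{proof}
Put $\om_1=\frac{2k}3$ and $\om_2=\frac{8k}{9b}$. Since $9b^2-8k=(3b-4)^2>0$, we have $\frac k3<\om_1<\om_2<b$. Let $\om_0\in\cA$ with $\om_0>\om_2$. Then Lemma~\ref{L:KEY} applies on $[\sigma,0]$, and there are $\sigma<s_1<s_2<0$ with $\om(s_i)=\om_i$. By \eqref{E:X}, on $[\sigma,0]$,
\begin{equation}\label{E:RATIOS}
\frac{\dif}{\dif s}\log\frac X\om=2-bR,\qquad \frac{\dif}{\dif s}\log\frac X{\om^a}=2-b\mu>0.
\end{equation}

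We claim that $X(s_2)>\frac2b$. Otherwise $R<X\le\frac2b$ on $[s_1,s_2]$ by Lemma~\ref{L:KEY}, so $X/\om$ increases on that interval. Since $X(s_1)>\mu(\om_1)=\frac32$ by \eqref{E:KEY}, we get
\[
X(s_2)>\frac{\om_2}{\om_1}X(s_1)>\frac4{3b}\cdot\frac32=\frac2b,
\]
a contradiction. This proves the claim.

The second relation in \eqref{E:RATIOS}, integrated over $[s_2,0]$, now gives
\[
\vp(\om_0)=X(0)>\frac2b\Big(\frac{\om_0}{\om_2}\Big)^a.
\]
This inequality fails for all $\om_0$ near $b$, because $\vp(b)=\frac2b$ and $(b/\om_2)^a>1$.
\end{proof}

\begin{proposition}\label{P:LEFT}
Let $\bar\om_0=\sup\cA$. Then $(-\infty,0]\subset I(\bar\om_0)$, and the corresponding solution satisfies $V>0$ and $\frac k3<\om\le\bar\om_0<b$ on $(-\infty,0]$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:OPEN} and~\ref{L:UPPER} we have $\bar\om_0\in(\frac k3,b)$ and $\bar\om_0\notin\cA$. Also $\bar\om_0\notin\cB$, since $\cB$ is open and disjoint from $\cA$.

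Let $(\sigma,0]\subset I(\bar\om_0)$ be the largest interval on which $V>0$ and $\om>\frac k3$. On it $\om\le\bar\om_0$. Suppose that $\sigma>-\infty$. By Lemma~\ref{L:KEY}, $\sigma\in I(\bar\om_0)$, and so at least one of the equalities $\om(\sigma)=\frac k3$, $V(\sigma)=0$ holds. As $\bar\om_0\notin\cA\cup\cB$, both hold. Since $\mu(\frac k3)=0$, the triple
\[
(\om,c,V)=\big(\tfrac k3,\ c(\sigma)e^{-2(s-\sigma)},\ 0\big)
\]
solves \eqref{E:SYS} with the same data at $\sigma$, where $D\ne0$. By uniqueness $V$ vanishes near $\sigma$, contrary to $V>0$ on $(\sigma,0]$.
\end{proof}

\subsection{Behaviour at the origin}

\begin{lemma}\label{L:ORIGIN}
The profile $(\rho,\om)$ associated with $\bar\om_0$ extends real-analytically to $y=0$ and satisfies \eqref{E:IC}.
\end{lemma}

\begin{proof}
Let $\delta=2-b\mu(\bar\om_0)>0$. By Proposition~\ref{P:LEFT} and \eqref{E:X}, we have $\dot X\ge\delta X$ for $s\le0$. Hence \eqref{E:KEY} gives
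\[
0<\mu<R<X\le X(0)e^{\delta s},\qquad s<0.
\]
Therefore $\mu\to0$, that is $\om\to\frac k3$, as $s\to-\infty$. Moreover $\dot\rho/\rho=-R$ is integrable on $(-\infty,0]$, so $\rho$ tends to a limit $\rho(0)\in(0,\infty)$.

Write \eqref{E:SS} as
\[
\rho'=\frac{y\rho h}{G},\qquad y\om'=k-3\om-\frac{y^2\om h}{G}.
\]
At $(y,\rho,\om)=(0,\rho(0),\frac k3)$ we have $G=\ga\rho(0)^a>0$, so both right-hand sides are analytic near this point. The second one vanishes there and has $\om$-derivative $-3$. By Lemma~\ref{L:BB}(ii), the profile coincides for small $y>0$ with a solution that is analytic at $y=0$.
\end{proof}

\section{Proof of the main theorem}\label{S:PROOF}

Take the solution of \eqref{E:SYS} associated with $\bar\om_0$. By Propositions~\ref{P:RIGHT} and~\ref{P:LEFT} it is defined and analytic for all $s\in\R$, with
\[
V>0,\qquad \tfrac k3<\om<b,\qquad D=0\ \text{ only at }s=0.
\]
Lemma~\ref{L:RECOVER} turns it into a real-analytic solution $(\rho,\om)$ of \eqref{E:SS} on $(0,\infty)$ with $\rho>0$. By Lemma~\ref{L:ORIGIN} this solution is analytic at $y=0$ and satisfies \eqref{E:IC}. By Lemma~\ref{L:INFTY} it satisfies \eqref{E:BC}.

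From \eqref{E:DICT} we see that $y_*$ is its only sonic point, and that $\om'=\om V/y>0$ and $\rho'=-(\mu+V)\rho/y<0$ for $y>0$. Finally $u=(\om-b)y$ and $\frac k3-b=-\frac23$, so $-\frac23y<u<0$ for $y>0$. Thus the solution is of Yahil type and \eqref{E:MAIN} holds. \qed

\appendix

\section{Well-posedness at a singular point}\label{A:BB}

The following lemma is used both at the sonic point and at the origin. It is classical in substance \cite{BB}, and we prove the version that we need.

\begin{lemma}\label{L:BB}
Let $f$ and $F$ be real-analytic near $P=(0,\xi_0,\eta_0)\in\R^3$, with $F(P)=0$ and $\partial_\eta F(P)=-\lambda<0$. Consider the system
\begin{equation}\label{E:BB}
\xi'=f(x,\xi,\eta),\qquad x\eta'=F(x,\xi,\eta).
\end{equation}
\begin{itemize}
\item[(i)] There is $\varepsilon>0$ such that, for every real $\alpha$ near $\xi_0$, \eqref{E:BB} has a real-analytic solution $z_\alpha=(\xi,\eta)$ on $(-\varepsilon,\varepsilon)$ with $\xi(0)=\alpha$. The map $\alpha\mapsto z_\alpha$ is continuous in the supremum norm, and $z_{\xi_0}(0)=(\xi_0,\eta_0)$.
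\item[(ii)] Any $C^1$ solution for small $x>0$ that tends to $(\xi_0,\eta_0)$ as $x\to0^+$ coincides with $z_{\xi_0}$ for small $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate so that $P=0$, and put $H=F+\lambda\eta$. Then $H(0)=\partial_\eta H(0)=0$. After replacing $\xi$ by a large multiple of itself, we may assume that $|\partial_\xi H(0)|<\lambda/2$. Choose $r>0$ such that $f$ and $H$ are holomorphic near the closed polydisc of radius $r$ in $\mathbb C^3$, and such that $|\partial_\xi H|+|\partial_\eta H|\le\lambda/2$ on it. Let $M$ bound $|f|$, $|\partial_\xi f|+|\partial_\eta f|$ and $|\partial_xH|/\lambda$ there. Fix $\varepsilon\in(0,r]$ with $M\varepsilon\le\min\{\frac12,\frac r4\}$.

For $x>0$ the second equation in \eqref{E:BB} reads $(x^\lambda\eta)'=x^{\lambda-1}H$. For $z=(\xi,\eta)$ continuous up to $x=0$, the system together with $\xi(0)=\alpha$ is therefore equivalent to $z=T_\alpha z$, where
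\[
(T_\alpha z)(x)=\Big(\alpha+x\int_0^1f\big(\theta x,z(\theta x)\big)\,\dif\theta,\ \int_0^1\theta^{\lambda-1}H\big(\theta x,z(\theta x)\big)\,\dif\theta\Big).
\]
Let $T_\alpha$ act on the complete metric space of holomorphic maps $z$ on $\{|x|<\varepsilon\}$ that are real for real $x$ and satisfy $\|z\|:=\sup\max\{|\xi|,|\eta|\}\le r$. For $|\alpha|\le r/4$ our choices give
\[
\|T_\alpha z-T_\alpha\tilde z\|\le\tfrac12\|z-\tilde z\|,\qquad \|T_\alpha0\|\le|\alpha|+M\varepsilon\le\tfrac r2.
\]
Hence $T_\alpha$ has a unique fixed point $z_\alpha$, and $\|z_\alpha-z_{\tilde\alpha}\|\le2|\alpha-\tilde\alpha|$. The fixed point solves \eqref{E:BB} for $x>0$, and so on $(-\varepsilon,\varepsilon)$ by analyticity. For $\alpha=0$ we have $|\eta(0)|=|H(0,0,\eta(0))|/\lambda\le\frac12|\eta(0)|$, so $z_0(0)=0$. This proves (i).

A solution as in (ii) extends continuously to a short interval $[0,\varepsilon']$, $\varepsilon'<\varepsilon$, on which it is bounded by $r$ and satisfies $z=T_0z$. The contraction estimate holds equally for continuous functions on $[0,\varepsilon']$, so $z=z_0$ there.
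\end{proof}

\end{document}
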